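\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}

\title{Sidorenko's inequality for graphs with many almost complete vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Sudakov proved that a bipartite graph with $r$ vertices complete to the other part dominates $K_{r,d}$ in homomorphism density, where $d$ is the minimum degree in the part containing these vertices. They deduced Sidorenko's conjecture for graphs with a complete vertex and an approximate version for all bipartite graphs. We show that, in host graphs of density at least $p$, the complete vertices can be replaced by $O_{p,r}(p^{-w})$ vertices of degree greater than $d$ which each miss at most $w$ vertices. For every $r\ge2$ this number is best possible up to a constant factor. As consequences we sharpen the approximate version and obtain new cases of the Sidorenko and forcing conjectures at any fixed density. We also prove Sidorenko's conjecture, at all densities, whenever sufficiently many vertices in one part have the maximum degree of that part.
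\end{abstract}

\section{Introduction}

How few copies of a bipartite graph $H$ can a graph of given edge density contain? Write $t_H(G)$ for the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism, and call $t_{K_2}(G)$ the {\it density} of $G$. Erd\H{o}s and Simonovits \cite{Sim} and Sidorenko \cite{Si} conjectured that random graphs are extremal, that is, that
\begin{equation}\label{sid}
t_H(G)\ge t_{K_2}(G)^m
\end{equation}
for every bipartite $H$ with $m$ edges and every $G$. A graph $H$ is {\it $p$-forcing} if every sequence of graphs with $t_{K_2}\to p$ and $t_H\to p^m$ is quasirandom. The forcing conjecture \cite{CFS} asserts that every bipartite graph with a cycle is $p$-forcing for all $0<p<1$. Both conjectures were recently disproved by OpenAI \cite{OAI}, with a graph on $35$ vertices. The problem is now to determine for which graphs, and at which densities, they hold.

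Throughout, $H=(V_1,V_2,E)$ is a bipartite graph with $m$ edges and parts of orders $n_1$ and $n_2$. The {\it deficiency} of $u\in V_1$ is $w(u)=n_2-\deg(u)$, and $u$ is {\it complete} if $w(u)=0$. Our starting point is the following theorem of Conlon, Fox, and Sudakov.

\begin{theorem}[\cite{CFS}]\label{cfs}
If $V_1$ contains $r\ge1$ complete vertices and every vertex of $V_1$ has degree at least $d\geq 1$, then $t_H(G)\ge t_{K_{r,d}}(G)^{m/rd}$ for every graph $G$.
\end{theorem}

Thus (\ref{sid}) holds if $H$ has a complete vertex. Adding edges to create one gives an approximate version for every $H$: if $G$ has density $p$, then
\begin{equation}\label{approx}
t_H(G)\ge p^m\max_{u\in V_1}p^{w(u)}.
\end{equation}

Later work has extended these results in two main directions. Li and Szegedy \cite{LS} found a short logarithmic proof of the case $r=d=1$ and proved the forcing conjecture for graphs with a complete vertex. Their method led to several classes of graphs which satisfy (\ref{sid}) because they can be glued together from simple pieces \cite{CKLL,KLL,Sz}. In the other direction, Conlon and Lee \cite{CL} found a condition on the degree sequence alone. In its strongest form, due to Coregliano \cite{Co}, it says that (\ref{sid}) holds if, for every $k\ge2$, the number of vertices of degree $k$ in $V_1$ is either zero or at least $\binom{n_2}{k}$. There are also local results \cite{FW,Lo}, which apply when $G$ is sufficiently quasirandom, or has density sufficiently close to $1$, in terms of $H$.

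We prove a version of Theorem \ref{cfs} which needs no complete vertices. Instead, a vertex of deficiency $w$ is given a weight of order $p^w$, and these weights add up.

\begin{theorem}\label{main}
For every positive integer $r$ and $0<p<1$ there is $c=c(p,r)>0$ such that the following holds. Let $d$ be a positive integer and let $H$ be a bipartite graph with $n_1\ge r$ and $m\ge dn_1$. Let $u_1,\dots,u_r$ be $r$ vertices of largest degree in $V_1$ and let $w=\max_i w(u_i)$. Let $U$ be a set of at most $m-dn_1$ other vertices of $V_1$, each of degree at least $2$. Then every graph $G$ of density at least $p$ satisfies
$$t_H(G)\ \ge\ t_{K_{r,d}}(G)^{\frac{m}{rd}}\cdot\min\Big\{1,\ p^{w}+c\sum_{u\in U}p^{w(u)}\Big\}^{r}.$$
\end{theorem}

When $w=0$ the last factor is $1$ for every $p$. We therefore recover Theorem \ref{cfs}, with the minimum degree replaced by the average degree. If the minimum degree in $V_1$ is at least $d$, then $U$ may be taken to contain all vertices of degree greater than $d$ other than $u_1,\dots,u_r$. So the conclusion of Theorem \ref{cfs} holds at all densities at least $p$ as soon as $r+p^{-w}/c$ vertices have degree greater than $d$ and deficiency at most $w$. This number does not depend on the order of $H$, and for $r\ge2$ it is optimal up to a factor depending only on $p$ and $r$.

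\begin{theorem}\label{sharp}
Let $r\ge2$, $w\ge1$, $0<p<1$, and $1\le n_1\le(r-1)p^{1-w}$. For all sufficiently large $d$ there are a bipartite graph $H$, whose first part consists of $n_1$ vertices of degree $d+1$ and deficiency $w$, and a graph $G$ of density at least $p$ such that $t_H(G)<t_{K_{r,d}}(G)^{m/rd}$.
\end{theorem}

In particular, the dependence on $p$ cannot be removed from Theorem \ref{main}. The case $r=d=1$ of Theorem \ref{main} supplements the maximum in (\ref{approx}) with a sum.

\begin{corollary}\label{cor1}
Let $H$ be a bipartite graph, let $u_1$ be a vertex of largest degree in $V_1$, and let $U$ be the set of all other vertices in $V_1$ of degree at least $2$. If $G$ has density $p\in(0,1)$, then
$$t_H(G)\ge p^m\min\Big\{1,\ p^{w(u_1)}+c(p,1)\sum_{u\in U}p^{w(u)}\Big\}.$$
\end{corollary}

Once the sum is large, the error disappears and we also get stability.

\begin{corollary}\label{cor2}
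For every $0<p<1$ there is $C$ such that the following holds. If the sum of $p^{w(u)}$ over the vertices $u\in V_1$ of degree at least $2$ is at least $C$, then (\ref{sid}) holds for every graph $G$ of density at least $p$, and $H$ is $p'$-forcing for every $p<p'<1$.
\end{corollary}

For example, this applies to every graph obtained from $K_{n,n}$ by deleting a subgraph of maximum degree at most $\log_{1/p}(n/C)$, for $n$ large. It therefore covers $K_{n,n}\setminus C_{2n}$ for all $n\ge n_0(p)$. The member $n=5$ of this family is the best-known open case of (\ref{sid}), and as far as we know no larger member had been settled at an arbitrary fixed density. Corollary \ref{cor2} asks for $Cp^{-w}$ vertices of deficiency $w$, where Coregliano's criterion asks for $\binom{n_2}{w}$, and it places no condition on the rest of $H$. On the other hand, his criterion applies at all densities.

Our last result shows that almost complete vertices also suffice at all densities, provided that their number may depend on $n_2$. Again there is no condition on the vertices of smaller degree.

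\begin{theorem}\label{uniform}
Let $\Delta$ be the maximum degree in $V_1$. If at least $2^{n_2\Delta}$ vertices of $V_1$ have degree $\Delta$, then (\ref{sid}) holds for every graph $G$.
\end{theorem}

The proof of Theorem \ref{main} starts from the entropy form of dependent random choice, as developed in \cite{KLL,LS,Sz}; see also \cite{KR} and the survey \cite{Sa}. The new ingredient is Lemma \ref{growth}, a sharp bound on how quickly correlations can build up inside a random common neighborhood. The next section proves Theorem \ref{main}, its corollaries, and Theorem \ref{sharp}. Section 3 proves Theorem \ref{uniform}, and we end with some remarks and open problems.

\section{Proof of Theorem \ref{main}}

We first fix some notation. Logarithms are natural, and $D(P\|Q)=\E_P\log(P/Q)$ is the relative entropy. By Jensen's inequality,
\begin{equation}\label{gibbs}
\E_P\log\varphi\le D(P\|Q)+\log\E_Q\,\varphi
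\end{equation}
for every non-negative function $\varphi$.

Let $G$ be a graph with vertex set $V$ and density at least $p$. For a sequence $S$ of vertices, let $N(S)$ be its common neighborhood and put $f(S)=|N(S)|/|V|$. Define
$$q=t_{K_{r,d}}(G)^{1/d},\qquad \rho=q^{1/r}.$$
Then $q^d$ is the average of $f(z)^d$ over $z\in V^r$, and two applications of Jensen's inequality give $\rho\ge p$.

Choose $Z\in V^r$ with probability proportional to $f(Z)^d$. Given $Z$, let $Y_1,Y_2,\dots$ be independent uniform elements of $N(Z)$. Write $Y_{\le k}=(Y_1,\dots,Y_k)$, and let $\nu_k$ be the conditional distribution of $Z$ given $Y_{\le k}$. We will work with the following quantities:
\begin{itemize}
\item $\delta=\E\log(f(Z)/q)$;
\item $A_k$, the relative entropy of $Y_{\le k}$ with respect to the uniform distribution on $V^k$;
\item $B_k$, the expected relative entropy of $\nu_k$ with respect to the uniform distribution on $N(Y_{\le k})^r$.
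\end{itemize}
All three are non-negative, since $d\delta$ is the relative entropy of $Z$ with respect to the uniform distribution on $V^r$. Put $s_k=A_k+B_k+\delta$.

Here is the idea of the proof. We map $V_2$ to $Y_1,\dots,Y_{n_2}$, at an entropy cost of $A_{n_2}$. A vertex of degree $k$ in $V_1$ then has more possible images than the theorem requires, and on the logarithmic scale its surplus is at least $A_k/r$. So $r$ complete vertices repay the cost, which proves Theorem \ref{cfs}. Without complete vertices we have to compare $A_{n_2}$ with the surplus at a smaller degree. We show that each missing edge loses only a factor of $p$ in this comparison.

The first lemma is the usual entropy computation, except that we keep the error terms.

\begin{lemma}\label{identity}
For all $j,k\ge0$, we have $0\le A_{k+j}-A_k\le j\log(1/q)$ and
\begin{equation}\label{id}
r\,\E\log f(Y_{\le k})=k\log q+(k-d)\delta+A_k+B_k .
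\end{equation}
\end{lemma}
\begin{proof}
By the chain rule, $A_{k+j}-A_k$ is the expected relative entropy, with respect to the uniform distribution, of $(Y_{k+1},\dots,Y_{k+j})$ given $Y_{\le k}$. This is non-negative. Conditioning further on $Z$ can only increase it, and gives $-j\,\E\log f(Z)\le j\log(1/q)$.

For (\ref{id}), we compute the entropy of $(Z,Y_{\le k})$ in two ways. Exposing $Z$ first gives
$$r\log|V|-d\delta+k(\log|V|+\log q+\delta).$$
Exposing $Y_{\le k}$ first gives
$$k\log|V|-A_k+r\big(\log|V|+\E\log f(Y_{\le k})\big)-B_k.$$
Equating the two expressions proves (\ref{id}).
\end{proof}

The next lemma bounds the increments of $A_k$ in terms of a bounded random variable.

\begin{lemma}\label{var}
Let $i,j\ge0$, and let $R$ be a distribution on $V^r$, determined by $Y_{\le i}$, whose support contains that of $\nu_i$. Let $\Phi$ be the $R$-measure of the set of $z$ with $Y_{i+1},\dots,Y_{i+j}\in N(z)$. Then
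$$A_{i+j}-A_i\le\E\log(\Phi/q^j)+\E D(\nu_i\|R).$$
\end{lemma}
\begin{proof}
Let $M$ be the conditional density of $(Y_{i+1},\dots,Y_{i+j})$ given $Y_{\le i}$, with respect to the uniform distribution, evaluated at the observed values. Then $\E\log M=A_{i+j}-A_i$, and Bayes' rule gives $\nu_{i+j}(Z)=\nu_i(Z)f(Z)^{-j}/M$. Let $R'$ be $R$ conditioned on the set in the statement, so that $R'(Z)=R(Z)/\Phi$. Then
$$0\le\E D(\nu_{i+j}\|R')=\E D(\nu_i\|R)-j(\log q+\delta)-\E\log M+\E\log\Phi,$$
and the lemma follows because $\delta\ge0$.
\end{proof}

We now come to the main lemma. Although $N(Z)$ may have density $p^r$, the rate of growth in it is only $1/p$.

\begin{lemma}\label{growth}
There is $C_0=C_0(p,r)$ such that, for all $k\ge2$ and $j\ge0$,
$$A_{k+j}-A_k\le r\log\big(1+C_0\,p^{-j}s_k\big).$$
\end{lemma}
\begin{proof}
Write $s=s_k$. If $s\ge1$, the result follows from Lemma \ref{identity}, as $q\ge p^r$. So assume $s<1$. All implied constants below depend only on $p$ and $r$.

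For a random variable $\xi$ with values in $[0,1]$ and a number $\alpha\in[0,1]$, write $\xi\approx\alpha$ if
$$|\E(\xi-\alpha)|=O(s)\qquad\hbox{and}\qquad\E(\xi-\alpha)^2=O(s).$$
Equivalently, $\E\xi^n=\alpha^n+O(s)$ for $n=1,2$. By Taylor's theorem, the same then holds for $n=4$.

This relation survives a small change of measure. For distributions $P$ and $Q$, let $h=\sum(\sqrt P-\sqrt Q)^2$ be their squared Hellinger distance. The inequality $\log x\le x-1$ gives $h\le D(P\|Q)$ and $h\le D(Q\|P)$. If $|\varphi|\le1$, then the identity $P-Q=(\sqrt P-\sqrt Q)^2+2\sqrt Q(\sqrt P-\sqrt Q)$ and the Cauchy--Schwarz inequality give
$$|\E_P\,\varphi-\E_Q\,\varphi|\le h+2\sqrt{h\,\E_Q\,\varphi^2}\le2h+\E_Q\,\varphi^2 .$$
Applying this to $\xi-\alpha$ and to its square, we obtain the following fact.

\smallskip
\noindent$(*)$ {\it If $\xi\approx\alpha$ under $Q$, and $D(P\|Q)$ or $D(Q\|P)$ is $O(s)$, then $\xi\approx\alpha$ under $P$.}
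\smallskip

We first check that $f(Z)\approx q$. Let $\ell=\log(f(Z)/q)$, so that $\E\ell=\delta$ and $\ell\le r\log(1/p)$. The choice of $Z$ gives $\E e^{-d\ell}\le1$, and so $\E e^{-\ell}\le1$. Hence $\psi(x)=e^{-x}-1+x$ satisfies $\E\psi(\ell)\le\delta$. On the interval $(-\infty,r\log(1/p)]$, both $(e^x-1)^2$ and $e^x-1-x$ are $O(\psi(x))$. Since $f(Z)-q=q(e^\ell-1)$, it follows that $f(Z)\approx q$.

For $i\ge0$, let $Z'$ be sampled from $\nu_i$, independently of everything else given $Y_{\le i}$, and put $\Theta_i=f(Z,Z')/f(Z)$.

\medskip
\noindent{\bf Claim:} If $A_{i+2}-A_i=O(s)$, then $\Theta_i\approx q$.
\medskip

To prove the claim, let $n\in\{1,2\}$ and, for $y\in V^n$, define
$$\Phi(y)=\sum_{z:\,y\in N(z)^n}\nu_i(z),\qquad M(y)=\sum_{z:\,y\in N(z)^n}\nu_i(z)f(z)^{-n}.$$
So $M$ is the conditional density of $(Y_{i+1},\dots,Y_{i+n})$ given $Y_{\le i}$. Suppose for the moment that $y$ is uniform and independent of $Y_{\le i}$. Then $\E\Phi(y)=\E f(Z)^n=q^n+O(s)$. The triangle inequality in $L^2(\nu_i)$ gives
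$$\Big(\sqrt{\Phi(y)}-\sqrt{q^nM(y)}\Big)^2\le\sum_{z:\,y\in N(z)^n}\nu_i(z)\Big(1-(q/f(z))^{n/2}\Big)^2,$$
and the right hand side has expectation $\E(f(Z)^{n/2}-q^{n/2})^2=O(s)$. Also, by the bound on the Hellinger distance,
$$\E\big(\sqrt{M(y)}-1\big)^2\le A_{i+n}-A_i=O(s).$$
Therefore $\E(\sqrt{\Phi(y)}-q^{n/2})^2=O(s)$, and we conclude that $\Phi(y)\approx q^n$.

Replacing $y$ by $(Y_{i+1},\dots,Y_{i+n})$ is a change of measure with relative entropy $A_{i+n}-A_i$. By $(*)$, we get $\E\Phi(Y_{i+1},\dots,Y_{i+n})=q^n+O(s)$. The left hand side is the probability that $Y_{i+1},\dots,Y_{i+n}$ all lie in $N(Z')$, which is $\E\Theta_i^n$. This holds for $n=1,2$, so the claim is proved.

\medskip
Since $A_k-A_{k-2}\le s$, the claim gives $\Theta_{k-2}\approx q$. By Lemma \ref{var} with $R=\nu_{k-2}$ and Jensen's inequality,
$$A_{k+2}-A_k\le A_{k+2}-A_{k-2}\le\log\big(\E\Theta_{k-2}^4/q^4\big)=O(s).$$
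We may therefore apply the claim again, to get $\Theta_k\approx q$.

Next we reduce from $r$ vertices to one. Let $X=(X_1,\dots,X_r)$ be uniform on $N(Y_{\le k})^r$, independently of everything else given $Y_{\le k}$. Put
$$\Theta=\frac{f(Z,X)}{f(Z)},\qquad\theta=\frac{f(Z,X_1)}{f(Z)},\qquad F_n=\frac{f(Y_{\le k+n})}{f(Y_{\le k})}.$$
Replacing $Z'$ by $X$ is a change of measure with relative entropy $B_k\le s$, so $\Theta\approx q$ by $(*)$. Computing in two ways the probability that $Y_{k+1},\dots,Y_{k+n}$ all lie in $N(X_1)$, and likewise in $N(X)$, gives
$$\E F_n=\E\theta^n\qquad\hbox{and}\qquad\E F_n^r=\E\Theta^n .$$
Thus $(\E\theta^2)^r\le\E F_2^r=q^2+O(s)$, and so $\E\theta^2\le\rho^2+O(s)$.

Now apply Lemma \ref{var} with $R$ uniform on $N(Y_{\le k})^r$, for which $\Phi=F_n^r$. With Jensen's inequality, this gives, for every $n\ge0$,
\begin{equation}\label{step}
0\le A_{k+n}-A_k\le r\log\big(\E\theta^n/\rho^n\big)+B_k .
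\end{equation}
The case $n=1$ shows that $\E\theta\ge\rho-O(s)$. Together with the upper bound on $\E\theta^2$, this yields $\theta\approx\rho$.

Finally, for $0\le x\le1/p$ we have
$$x^j-1-j(x-1)=(x-1)^2\sum_{i=0}^{j-2}(j-1-i)x^i\le(x-1)^2\,\frac{p^{-j}}{(1/p-1)^2},$$
because the sum is largest at $x=1/p$. Also $j\le p^{-j}/(1/p-1)$. Taking $x=\theta/\rho$, we obtain $\E\theta^j/\rho^j\le1+O(p^{-j}s)$. Substitute this into (\ref{step}) with $n=j$. Since $B_k\le s\le\log(1+2s)$ and $s<1$, the lemma follows.
\end{proof}

{\bf Proof of Theorem \ref{main}:} Identify $V_2$ with $\{1,\dots,n_2\}$. Then $t_H(G)$ is the average of $\prod_{u\in V_1}f(y_{N(u)})$ over $y\in V^{n_2}$, where $y_S$ is the restriction of $y$ to $S$. The sequence $Y_1,Y_2,\dots$ is exchangeable, so (\ref{gibbs}) and (\ref{id}) give
\begin{align}
\log t_H(G)&\ge\sum_{u\in V_1}\E\log f(Y_{\le\deg(u)})-A_{n_2}\notag\\
&=\frac mr\log q+\frac{m-dn_1}{r}\,\delta+\frac1r\sum_{u\in V_1}\big(A_{\deg(u)}+B_{\deg(u)}\big)-A_{n_2}.\label{master}
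\end{align}
Put $\Lambda=A_{n_2}-A_{n_2-w}$ and $\Sigma=\frac1r\sum_{u\in U}s_{\deg(u)}$. The vertices $u_1,\dots,u_r$ contribute at least $A_{n_2-w}$ to (\ref{master}), and $m-dn_1\ge|U|$. Hence
\begin{equation}\label{balance}
\log t_H(G)-\frac m{rd}\log t_{K_{r,d}}(G)\ge\Sigma-\Lambda .
\end{equation}

Let $x=e^{-\Lambda/r}$. By Lemma \ref{identity}, $p^w\le x\le1$. Every $u\in U$ has $w(u)\ge w$, so $\Lambda\le A_{n_2}-A_{\deg(u)}$, and Lemma \ref{growth} gives $s_{\deg(u)}\ge p^{w(u)}(1/x-1)/C_0$. Summing over $U$,
\begin{equation}\label{sigma}
\Sigma\ge r\sigma(1/x-1),\qquad\hbox{where}\quad\sigma=\frac1{C_0r^2}\sum_{u\in U}p^{w(u)} .
\end{equation}
Using $y\ge\log(1+y)$, we find that
$$\Sigma-\Lambda\ge r\big(\sigma(1/x-1)+\log x\big)\ge r\log\big(x+\sigma(1-x)\big).$$
If $\sigma\ge1$ or $w=0$, then $x+\sigma(1-x)\ge1$. Otherwise,
$$x+\sigma(1-x)\ge p^w+\sigma(1-p^w)\ge p^w+(1-p)\sigma.$$
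The theorem follows with $c=(1-p)/(C_0r^2)$.
{\hfill$\Box$\medskip}

{\bf Proof of Corollaries \ref{cor1} and \ref{cor2}:} We may assume that $m\geq 1$ and delete the isolated vertices of $V_1$, as they do not affect $t_H$. The set $U$ of Corollary \ref{cor1} then has at most $m-n_1$ elements, and that corollary is Theorem \ref{main} with $r=d=1$.

For Corollary \ref{cor2}, use the same $r$, $d$, and $U$, and take $C=2C_0+1$, so that $\sigma\ge2$. By (\ref{sigma}), we have $\Sigma\ge2(e^\Lambda-1)\ge2\Lambda$. So (\ref{balance}) gives, for every $G$ of density at least $p$,
$$\log t_H(G)-m\log t_{K_2}(G)\ge\Sigma/2\ge(A_2+\delta)/2 .$$
This proves (\ref{sid}).

It also shows that $A_2\to0$ and $\delta\to0$ along any sequence of graphs with $t_{K_2}\to p'>p$ and $t_H\to(p')^m$. Here $q=t_{K_2}(G)$. Let $M$ be the density of $(Y_1,Y_2)$, and let $z,y,y'$ be independent uniform vertices. Pinsker's inequality gives $\E|M(y,y')-1|\le\sqrt{2A_2}$ and $\E|f(z)-q|\le\sqrt{2\delta}$. Now $q^2M(y,y')$ is the average over $z$ of the function which equals $q/f(z)$ when $y,y'\in N(z)$ and is zero otherwise. Hence
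$$\E|q^2M(y,y')-f(y,y')|\le\E\big(f(z)\,|q-f(z)|\big)\le\sqrt{2\delta}.$$
It follows that $\E|f(y,y')-q^2|\to0$, and so $t_{C_4}=\E f(y,y')^2\to(p')^4$. By the theorem of Chung, Graham, and Wilson \cite{CGW}, the sequence is quasirandom.
{\hfill$\Box$\medskip}

{\bf Proof of Theorem \ref{sharp}:} Fix $p<\beta<1$ with $(n_1-1)\beta^{w-1}<r-1$. Let $n_2=d+1+w$, where $d$ is large, and let $H$ be the graph in which the vertices of $V_1$ miss pairwise disjoint $w$-element subsets of $V_2$.

Split $[0,1]$ into sets $T,S,S'$ of measures $\eta$, $(1-\eta)\beta$, and $(1-\eta)(1-\beta)$. Let $W$ be the symmetric function which is $1$ between $T$ and $S$, is $0$ between $T$ and $S'$, and is $\beta$ elsewhere. Its mean is $\beta$.

For any graph $F$, we compute $t_F(W)/\beta^{|E(F)|}$ by conditioning on the set $J$ of vertices mapped into $T$. A vertex outside $J$ with $i\ge1$ neighbors in $J$ contributes a factor $\beta^{1-i}$, and all other factors are $1$. Hence, as $\eta\to0$,
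$$t_F(W)=\beta^{|E(F)|}\big(1+\gamma(F)\eta^2+O(\eta^3)\big),\qquad\gamma(F)=\sum_{\{u,v\}\subset V(F)}\big(\beta^{-|N(u)\cap N(v)|}-1\big).$$
Two vertices of $V_1$ have $d+1-w$ common neighbors, while two vertices of $V_2$ have at most $n_1$. As $d\to\infty$, we therefore have
$$\beta^d\gamma(H)\to\binom{n_1}2\beta^{w-1}\qquad\hbox{and}\qquad\beta^d\,\frac m{rd}\,\gamma(K_{r,d})\to\frac{n_1(r-1)}2 .$$
The first limit is the smaller. So $t_H(W)<t_{K_{r,d}}(W)^{m/rd}$ if $d$ is large and $\eta$ is then chosen small. With high probability, a large $W$-random graph satisfies the same strict inequality and has density greater than $p$.
{\hfill$\Box$\medskip}

\section{Proof of Theorem \ref{uniform}}

The strategy is again to choose an exchangeable distribution for the images of $V_2$, and to let the vertices of large degree pay for it. The distribution now comes from a complete hypergraph, as in \cite{CL,Co}.

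Write $n=n_2$ and identify $V_2$ with $[n]=\{1,\dots,n\}$. We use a reduction of Coregliano and Razborov \cite{CR}. Call a bounded measurable function $h\ge0$ on a product of two probability spaces {\it biregular} if its integral in either variable equals $1$ for almost every value of the other. Put $f(y_S)=\int\prod_{v\in S}h(x,y_v)\,dx$. Their theorem implies that (\ref{sid}) holds for all $G$ provided that
$$t_H(h):=\int\prod_{u\in V_1}f(y_{N(u)})\,dy\ge1$$
for every biregular $h$. Fix such an $h$, and note that $f(y_S)=1$ when $|S|\le1$.

For $K\subseteq\{2,\dots,n\}$, let $P_K(y)$ be the product of $f(y_S)$ over all $S\subseteq[n]$ with $|S|\in K$, and let $t_K=\int P_K$. The following lemma is a special case of a result of Coregliano \cite{Co}, which builds on the reflection method of Conlon and Lee \cite{CL}. We include the short proof.

\begin{lemma}\label{reflect}
If $k\in K$, then $t_K\ge t_{K\setminus\{k\}}\ge1$.
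\end{lemma}
\begin{proof}
By induction on $|K|$, we have $t_{K\setminus\{k\}}\ge1$. For $I\subseteq[n]$, the integral
$$\tau_{|I|}=\int P_{K\setminus\{k\}}(y)\prod_{|S|=k}f(y_{S\cap I})\,dy$$
depends only on $|I|$. Moreover, $\tau_0=\tau_1=t_{K\setminus\{k\}}$ and $\tau_n=t_K$.

Take $i\in I$ and $j\notin I$, and write the factor belonging to each set $S$ as an integral over its own variable $x_S$. Fix $y_v$ for all $v\ne i,j$, and fix $x_S$ for all $S$ containing both or neither of $i$ and $j$. The remaining integral splits into a factor involving $y_i$ and a factor involving $y_j$. By symmetry, there are functions $\alpha$ and $\beta$ of the fixed variables such that each of these two factors is $\alpha$ if its index lies in $I$ and $\beta$ if not. Thus, for a common weight $\gamma\ge0$,
$$\tau_{|I|}=\int\gamma\alpha\beta,\qquad\tau_{|I|+1}=\int\gamma\alpha^2,\qquad\tau_{|I|-1}=\int\gamma\beta^2 .$$
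By the Cauchy--Schwarz inequality, the sequence $\tau_0,\dots,\tau_n$ is log-convex. Since $\tau_0=\tau_1>0$, it is non-decreasing.
\end{proof}

{\bf Proof of Theorem \ref{uniform}:} We may assume that $\Delta\ge2$. Let $\lambda_k\binom nk$ be the number of vertices of degree $k$ in $V_1$, and put $Q=2^{n+1}$. The $\Delta-1$ intervals $[M/Q,M)$, with $M=2Q^i$ and $0\le i\le\Delta-2$, are disjoint. Fix $M$ so that its interval contains none of $\lambda_2,\dots,\lambda_{\Delta-1}$. Let $K$ be the set of $k\ge2$ with $\lambda_k\ge M$. Since $\lambda_\Delta\ge2^{n\Delta-n}\ge2Q^{\Delta-2}$, we have $\Delta\in K$.

Let $Y$ have density $P_K/t_K$, and let $D$ be its relative entropy with respect to the product measure. As $Y$ is exchangeable, $g_k=\E\log f(Y_S)$ depends only on $k=|S|$. For $k\le\Delta$ it is finite, because $\Delta\in K$ and $h$ is bounded. By Lemma \ref{reflect},
$$\sum_{k\in K}\binom nkg_k=D+\log t_K\ge D .$$
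For $k\in K$, Jensen's inequality and Lemma \ref{reflect} give
$$\binom nkg_k=-\E\log\frac{P_{K\setminus\{k\}}(Y)}{P_K(Y)}\ge\log\frac{t_K}{t_{K\setminus\{k\}}}\ge0 .$$
For any $k<\Delta$, take $S\subset T$ with $|S|=k$ and $|T|=\Delta$. Biregularity implies that $f(y_T)/f(y_S)$, taken to be $0$ when $f(y_S)=0$, has integral at most $1$. So (\ref{gibbs}) gives $g_\Delta-g_k\le D$, and hence $g_k\ge-D$.

Every $k\ge2$ outside $K$ has $\lambda_k<M/Q$. A final application of (\ref{gibbs}) therefore yields
$$\log t_H(h)\ge\sum_{k=2}^{\Delta}\lambda_k\binom nkg_k-D\ge MD-\frac MQ\,2^nD-D=\Big(\frac M2-1\Big)D\ge0,$$
as required.
{\hfill$\Box$\medskip}

\section{Concluding Remarks}

$\bullet$ Theorem \ref{sharp} does not cover $r=1$, and we do not know how many vertices of deficiency $w$ are needed for (\ref{sid}) itself. The natural question is whether, for each $p$, inequality (\ref{sid}) holds at densities at least $p$ for all bipartite graphs of sufficiently large minimum degree. We have not been able to decide this, even for subgraphs of $K_{n,n}$ with minimum degree at least $0.99n$. By Theorem \ref{sharp}, an argument which passes the threshold $p^{-w}$ cannot also give the comparison with $K_{2,d}$ for all $d$. Some hypothesis on $H$ is necessary, since disjoint copies of the graph in \cite{OAI} violate (\ref{sid}) at one fixed density by a factor exponential in their order.

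$\bullet$ The argument can be localized around the vertices missed by a single vertex. Let $u_1\in V_1$ and $L=V_2\setminus N(u_1)$. Let $V_2'$ be the union of $L$ and all the sets $N(u)$, $u\in V_1$, which meet $L$, and put $n'=|V_2'|$. Then (\ref{sid}) holds at densities at least $p$ whenever at least $(C_0+1)p^{-n'}$ vertices of $V_1\setminus\{u_1\}$ have degree at least $2$, where $C_0=C_0(p,1)$.

To see this, delete isolated vertices of $V_1$ other than $u_1$, take $r=d=1$, and sample the images of $N(u_1)$ as in Section 2. Then resample $Z$ given the images of $V_2'\setminus L$, and use the new $Z$ to sample the images of $L$. Every neighborhood lies in $N(u_1)$ or in $V_2'$, so its image has the same distribution as before. The cost $A_{n_2}$ in (\ref{master}) is replaced by $A_{\deg(u_1)}+A_{n'}-A_{n'-|L|}$. The vertex $u_1$ pays for the first term, and Lemma \ref{growth} gives $s_k\ge p^{n'}A_{n'}/(C_0+1)$ for every $k\ge2$. In particular, if $u_1$ has bounded deficiency and all other degrees are bounded, then the error term in (\ref{approx}) disappears at density $p$ once $V_1$ has enough vertices of degree at least $2$.

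$\bullet$ A graph $H$ is {\it common} if $t_H(G)+t_H(\overline G)\ge(1-o(1))2^{1-m}$ as $|V(G)|\to\infty$. Every graph satisfying the hypothesis of Corollary \ref{cor2} with $p=1/4$ is common. Indeed, if $G$ and $\overline G$ both have density at least $1/4$, this follows from (\ref{sid}) and convexity. Otherwise one of them has density at least $3/4-o(1)$, and $(3/4)^m>2^{1-m}$ for $m\ge2$. For instance, deleting a subgraph of maximum degree at most $\log_4n-O(1)$ from $K_{n,n}$ always leaves a common graph.

$\bullet$ We do not know whether $2^{n_2\Delta}$ in Theorem \ref{uniform} can be replaced by $\binom{n_2}{\Delta}$. This would give a common generalization of Coregliano's criterion and the case $r=d=1$ of Theorem \ref{cfs}.

\end{document}
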